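\documentclass[a4paper,11pt]{article}

\usepackage[hmargin=0.9in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Lg}{\mathscr{L}}
\newenvironment{proof}
  {\par\medskip\noindent\textit{Proof: }\ignorespaces}
  {\hfill$\square$\par\medskip}

\title{Reduced-Filter Stabilization of Perturbed Quantum Systems\\
via a Global Supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum system under non-demolition measurement can be steered to a target
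subspace by a controller that tracks only estimates of the sector populations.
Liang and Dong proved that such a controller gives uniform stability in
probability and almost-sure exponential convergence under bounded measurable
time-varying perturbations. We give a short, self-contained proof of their
theorem, with the same assumptions and the same bound on the sample exponent.
An explicit function of the product of the true and estimated target
populations is a supermartingale on the whole state space, and this forces the
product to tend to zero or one. A time average excludes the limit zero. The
proof uses no support theorem, no auxiliary control system, no recurrence
estimate and no Markov property. It therefore also covers perturbations that
are random and depend on the past of the trajectory.
\end{abstract}

\section{Introduction}

The state of a continuously monitored quantum system obeys a stochastic master
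equation (SME)~\cite{barchielli}, and the measurement record can be fed back to
prepare a chosen state or subspace~\cite{mirrahimi,review}. A practical
controller faces two obstacles: the full density matrix is expensive to
propagate, and the model is never known exactly. For quantum non-demolition
(QND) measurements, both can be addressed by a reduced filter that estimates
only the populations of the measurement sectors~\cite{cardona,liangamini}.

Liang and Dong~\cite[Theorem~4.14]{liangdong} showed that this architecture
stabilizes the target even when the Hamiltonian, dissipative and measurement
coefficients are unknown bounded measurable functions of time. Their proof
combines local contraction with global recurrence. This scheme is also used
in~\cite{lam2019,lam2021,liangamini}, and the recent review~\cite{review} is
organized around it. Recurrence is the laborious part. In~\cite{liangdong} it
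requires a uniform support theorem for measurable coefficients, steering
controls for a deterministic system, a weak-star compactness argument over
coefficient paths, and an estimate of entrance times. The strong Markov property
then joins recurrence to the local estimate. A global Lyapunov function is
known for the noise-assisted controller of~\cite{cardona}, but there the
control is driven by an additional Brownian motion.

This paper proves the theorem of Liang and Dong in full, without a recurrence
analysis. Write $p_0$ and $\hat q_0$ for the true and the estimated target
population. There are three contributions.
\begin{enumerate}
\item \textbf{A global supermartingale:}
The drift and the noise of $p_0\hat q_0$ can be bounded in terms of
$p_0\hat q_0$ alone. A function of one variable then yields stability in
probability, and shows that $p_0\hat q_0$ tends to $0$ or $1$
(Proposition~\ref{prop:dichotomy}).

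\item \textbf{Exclusion of the limit zero by averaging:}
If $p_0\hat q_0\to0$ with positive probability, time averages produce a
stationary measure carried by $\{p_0\hat q_0=0\}$. Explicit test functions show
that $p_0=0$ and $\hat q_0=1$ under this measure
(Lemmas~\ref{lem:kernel} and~\ref{lem:support}). Some coordinate of the filter
would then have a positive exponential growth rate, although it is bounded by
one (Proposition~\ref{prop:exclusion}).

\item \textbf{Stabilization under adapted perturbations:}
These two steps give the theorem (Theorem~\ref{thm:main}), with an explicit
bound on the probability of leaving a neighborhood of the target. They apply
unchanged to progressively measurable coefficients.
\end{enumerate}

Several ingredients come from earlier work. The model and the assumptions are
those of~\cite{liangdong}. So are the algebraic uses of the assumptions: the
estimates that produce the constants $S_A$ and $S_B$, the propagation of
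$\ker\rho$ through the reachability layers (carried out there along
deterministic controlled paths), the weighted logarithm of the filter, and the
final computation of the exponent. The function in
Proposition~\ref{prop:dichotomy} is modeled on Feller's scale
function~\cite[Section~5.5]{karatzas}. Occupation measures on a product of
state and parameter spaces are standard in ergodic control~\cite{stockbridge}.
Averaging logarithmic growth rates against limits of occupation measures is the
basic device of stochastic persistence theory~\cite{schreiber,benaim}. What we
add is the reduction to the scalar $p_0\hat q_0$ and the test functions that
locate the stationary measures.

Section~\ref{sec:model} sets out the model and the assumptions.
Section~\ref{sec:scalar} studies the product $p_0\hat q_0$,
Section~\ref{sec:stab} proves the stabilization theorem, and
Section~\ref{sec:conclusion} concludes. The routine proof of well-posedness is
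included in the appendix, so that no result of~\cite{liangdong} is assumed.

\textbf{Notation.}
We write $\ii$ for the imaginary unit, $X^*$ for the adjoint, $\Id$ for the
identity, and $[m]=\{1,\dots,m\}$. The norm $\|\cdot\|$ is Euclidean for
vectors and Hilbert--Schmidt for operators, and a dot denotes the scalar
product of $\mathbb R^m$. Besides It\^o calculus, we use three textbook facts;
see, e.g.,~\cite{karatzas}.
\begin{description}
\item[F1:] A continuous nonnegative supermartingale $X$ almost surely has a
finite limit and stays at zero after reaching it. Moreover,
$\mathbb P(\sup_tX(t)\geq a)\leq\mathbb E[X(0)]/a$ for $a>0$.
\item[F2:] If $W$ is a Wiener process and $v$ is bounded and progressively
measurable, then $t^{-1}\int_0^tv\cdot dW\to0$ almost surely and in $L^1$ as
$t\to\infty$.
\item[F3:] Every sequence of probability measures on a compact metric space
has a subsequence that converges weakly to a probability measure.
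\end{description}

\section{Stochastic dynamical model}\label{sec:model}

The assumptions below carry the same labels \textbf{A1}--\textbf{A10} as
in~\cite{liangdong}.

\subsection{The system and the reduced filter}

Let $\mathcal H=\mathcal H_0\oplus\dots\oplus\mathcal H_d$, $d\geq1$, be an
orthogonal decomposition of an $N$-dimensional Hilbert space into nonzero
sectors, with projections $\Pi_n$. The target is $\mathcal H_0$, and
$\Pi_0^\perp=\Id-\Pi_0$. Let $\mathcal S(\mathcal H)$ be the set of density
operators, and let $p=(p_0,\dots,p_d)$ with $p_n=\Tr(\Pi_n\rho)$. Let
$\bar{\mathcal O}_d\subset\mathbb R^{d+1}$ be the probability simplex,
$e_0=(1,0,\dots,0)$, and $\mathcal O_d$ the set of points of the simplex with
all coordinates positive. The joint state $Z=(\rho,\hat q)$ belongs to
$\mathcal X=\mathcal S(\mathcal H)\times\bar{\mathcal O}_d$.

The control Hamiltonian $H_1=H_1^*$ and the measurement operators $L_k$,
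$k\in[m]$, are fixed. The uncertain coefficients are collected in
\[
\xi=\big(H_0,\tilde H_0,(C_r)_{r\in[\bar m]},(\gamma_k,\eta_k)_{k\in[m]}\big).
\]
Here $H_0$ and $\tilde H_0$ are Hermitian, the norms of $H_0,\tilde H_0,C_r$ do
not exceed given constants, and
\begin{equation}\label{eq:bounds}
0<\underline\gamma_k\leq\gamma_k\leq\bar\gamma_k,\qquad
0<\underline\eta_k\leq\eta_k\leq\bar\eta_k<1 .
\end{equation}
Put $K=H_0+\tilde H_0$, $Q=\sum_rC_r^*C_r$ and $\theta_k=\eta_k\gamma_k$. The
controller uses fixed nominal values
$\hat\theta_k\in[\underline\eta_k\underline\gamma_k,\bar\eta_k\bar\gamma_k]$.
The mismatch $\chi_k=(\theta_k/\hat\theta_k)^{1/2}$ ranges over an interval
$[\underline\chi_k,\bar\chi_k]$ determined by~\eqref{eq:bounds}.
\begin{description}
\item[A1:] $H_0$ commutes with every $\Pi_n$, and
$L_k=\sum_{n=0}^dl_{k,n}\Pi_n$ with $l_{k,n}\in\mathbb C$. We write
$a_{k,n}=\Re\{l_{k,n}\}$.
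\item[A2:] $\Pi_0\tilde H_0\Pi_0^\perp=0$, $\ \Pi_0^\perp C_r\Pi_0=0$ for all
$r$, and $\sum_r\Pi_0C_r^*\Pi_0C_r\Pi_0^\perp=0$.
\item[A3:] If $i\neq j$, then $a_{k,i}\neq a_{k,j}$ for some $k$.
\end{description}
Set $\Lambda_k(x)=\sum_{n=0}^da_{k,n}x_n$, and define
$\phi_n,\mathfrak T\in\mathbb R^m$ by
\[
\phi_{n,k}=2\sqrt{\hat\theta_k}\,\big(a_{k,n}-\Lambda_k(\hat q)\big),\qquad
\mathfrak T_k=2\sqrt{\hat\theta_k}\,
 \big(\chi_k\Lambda_k(p)-\Lambda_k(\hat q)\big).
\]
Let $W$ be an $m$-dimensional Wiener process on a filtered probability space
satisfying the usual conditions. With $\xi=\xi(t)$ and $u=u(\hat q(t))$, the
closed loop is
\begin{align}
d\rho&=\Big(-\ii[K+uH_1,\rho]+\sum_k\gamma_k\mathcal D_{L_k}(\rho)
   +\sum_r\mathcal D_{C_r}(\rho)\Big)dt
   +\sum_k\sqrt{\theta_k}\,\mathcal G_{L_k}(\rho)\,dW_k,\label{eq:sme}\\
d\hat q_n&=u\,(\Gamma\hat q)_n\,dt
   +\hat q_n\,\phi_n\cdot(dW+\mathfrak T\,dt),\qquad n=0,\dots,d,
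   \label{eq:filter}
\end{align}
where $\mathcal D_L(\rho)=L\rho L^*-\frac12(L^*L\rho+\rho L^*L)$ and
$\mathcal G_L(\rho)=L\rho+\rho L^*-\Tr((L+L^*)\rho)\rho$. The filter depends on
the system only through the record
$dY_k=dW_k+2\sqrt{\theta_k}\Lambda_k(p)dt$. The real matrix $\Gamma$ and the
feedback law $u$ are subject to the next two conditions.
\begin{description}
\item[A4:] (i) The columns of $\Gamma$ sum to zero, its diagonal entries are
negative, and its other entries are nonnegative. (ii) For each nonempty
$I\subseteq[d]$, some $j\in I$ and $i\in\{0,\dots,d\}\setminus I$ satisfy
$\Gamma_{ij}>0$.
\item[A5:] $u\in\mathcal C^1(\bar{\mathcal O}_d,[0,\infty))$ vanishes exactly
at $e_0$, and $u(\hat q)\leq c_u(1-\hat q_0)^{1+\alpha}$ near $e_0$ for some
$c_u,\alpha>0$.
\end{description}
Since $u$ is bounded, we may enlarge $c_u$ so that the last inequality holds on
the whole simplex.

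It is sometimes convenient to separate the observed and unobserved channels.
Expanding the products shows that~\eqref{eq:sme} is the same as
\begin{equation}\label{eq:split}
d\rho=\Big(A\rho+\rho A^*+\sum_k\tilde L_k\rho\tilde L_k^*
  +\mathcal J(\rho)\Big)dt+\sum_k(\tilde L_k\rho+\rho\tilde L_k^*)\,dW_k,
\end{equation}
where
\begin{gather*}
\tilde L_k=\sqrt{\theta_k}\,\big(L_k-\Lambda_k(p)\Id\big),\qquad
\mathcal J(\rho)=\sum_k(\gamma_k-\theta_k)L_k\rho L_k^*+\sum_rC_r\rho C_r^*,\\
A=-\ii(K+uH_1)-\tfrac12Q+\sum_k\Big(\theta_k\Lambda_k(p)L_k
  -\tfrac12\gamma_kL_k^*L_k-\tfrac12\theta_k\Lambda_k(p)^2\Id\Big).
\end{gather*}

\subsection{Structural and measurement conditions}

Define the reachability layers by $\mathcal R_0=\mathcal H_0$ and
$\mathcal R_{\ell+1}=\mathcal R_\ell+\sum_{n=0}^d\Pi_nH_1\mathcal R_\ell$. Let
$J$ be the least index with $\mathcal R_{J+1}=\mathcal R_J$, and let $P_\ell$
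be the orthogonal projection onto $\mathcal R_\ell$. Each $\mathcal R_\ell$ is
a sum of subspaces of sectors, so $P_\ell$ commutes with every $\Pi_n$. Set
\[
B_{\ell,n}=\Pi_n(\Id-P_\ell)H_1P_\ell,\qquad
D_{\ell,n}=\Pi_n(\Id-P_\ell)\big(K+\tfrac{\ii}{2}Q\big)P_\ell .
\]
Since $\Pi_nH_1P_\ell-B_{\ell,n}$ has its range in $\mathcal R_\ell$,
\begin{equation}\label{eq:layers}
\mathcal R_{\ell+1}=\mathcal R_\ell+\sum_{n=0}^d\operatorname{Ran}B_{\ell,n}.
\end{equation}
For $n,j\in[d]$, put $d_{kj}=|a_{k,0}-a_{k,j}|$ and
$\bar{\mathfrak l}_k=\max_{j\in[d]}d_{kj}$, and define
\begin{align*}
G_{nj}(\chi)&=2\sum_k\hat\theta_k(a_{k,n}-a_{k,0})
   (2\chi_ka_{k,j}-a_{k,n}-a_{k,0}),\\
S_A&=\min_{w_j\geq0,\ w_1+\dots+w_d=1}\
   \sum_k\hat\theta_k\min\{\underline\chi_k^2,1\}
   \Big(\sum_{j=1}^dw_jd_{kj}\Big)^2,\\
S_B&=2\sum_k\hat\theta_k\,\bar{\mathfrak l}_k\,|a_{k,0}|
   \max\{1-\underline\chi_k,\bar\chi_k-1\}.
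\end{align*}
\begin{description}
\item[A6:] $\mathcal R_J=\mathcal H$.
\item[A7:] For some probability vector $(\beta_n)_{n\in[d]}$ and some
$\kappa_R>0$, the inequality $\sum_n\beta_nG_{nj}(\chi)\geq\kappa_R$ holds for
all $j\in[d]$ and $\chi\in\prod_k[\underline\chi_k,\bar\chi_k]$.
\item[A8:] $D_{\ell,n}B_{\ell,n}^*+B_{\ell,n}D_{\ell,n}^*\geq0$ for
$0\leq\ell<J$ and $0\leq n\leq d$.
\item[A9:] For each $k$, the numbers $a_{k,0}-a_{k,j}$, $j\in[d]$, are all
nonnegative or all nonpositive.
\item[A10:] $S_A>S_B$.
\end{description}
From now on, \eqref{eq:bounds} and \textbf{A1}--\textbf{A10} are in force.

Let $\mathscr C$ be the set of values $\xi$ that satisfy the given bounds,
\textbf{A1}, \textbf{A2} and \textbf{A8}. These conditions are closed, so
$\mathscr C$ is compact. Let $\mathfrak U$ be the class of progressively
measurable processes $\xi(\cdot)$ with values in $\mathscr C$. The class
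considered in~\cite{liangdong} consists of the deterministic measurable paths
that lie in $\mathscr C$ for almost every $t$. After a change on a null set of
times, which does not affect the solution, each such path belongs to
$\mathfrak U$. No constant below depends on $\xi(\cdot)\in\mathfrak U$ or on
the initial state.

\subsection{Well-posedness and the generator}

The logarithmic growth rate of $\hat q_n$, with the inflow from the other
coordinates left out, is
\[
g_n=u\,\Gamma_{nn}+\phi_n\cdot\mathfrak T-\tfrac12\|\phi_n\|^2 .
\]
It is a continuous function on $\mathcal X\times\mathscr C$.

\begin{proposition}\label{prop:wellposed}
For each $\xi(\cdot)\in\mathfrak U$ and $Z(0)\in\mathcal X$, the
system~\eqref{eq:sme}--\eqref{eq:filter} has a unique global continuous adapted
solution. Almost surely, it remains in $\mathcal X$ and satisfies
\begin{equation}\label{eq:lower}
\hat q_n(t)\geq\hat q_n(0)
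 \exp\Big(\int_0^tg_n\,ds+\int_0^t\phi_n\cdot dW\Big),
 \qquad t\geq0,\quad n=0,\dots,d.
\end{equation}
\end{proposition}
This follows from variation of constants; see Appendix~\ref{app:wellposed}.

Write the closed loop as $dZ=\mathsf b\,dt+\sum_k\mathsf s_k\,dW_k$. A
\emph{test function} is a complex-valued function $f(\rho,\hat q)$ of class
$\mathcal C^2$ in a neighborhood of $\mathcal X$. Its generator
$\Lg f=f'[\mathsf b]+\frac12\sum_kf''[\mathsf s_k,\mathsf s_k]$ is a continuous
function on $\mathcal X\times\mathscr C$. By It\^o's formula,
\begin{equation}\label{eq:ito}
f(Z(t))-f(Z(0))-\int_0^t\Lg f(Z(s),\xi(s))\,ds
\end{equation}
is a stochastic integral with a bounded integrand.

\section{Stochastic evolution of the joint target population}\label{sec:scalar}

Let $Q'=\sum_rC_r^*\Pi_0C_r\geq0$. By \textbf{A1} and \textbf{A2}, the operators
$K$, $L_k$ and $Q'$ commute with $\Pi_0$, and $Q\Pi_0=Q'\Pi_0$. Taking the trace
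of~\eqref{eq:sme} against $\Pi_0$ therefore gives
$dp_0=(uh+\tilde h)\,dt+p_0\,\psi\cdot dW$, where
\[
h=-\ii\Tr(\Pi_0[H_1,\rho]),\qquad
\tilde h=\Tr(\rho\,Q'\Pi_0^\perp)\geq0,\qquad
\psi_k=2\sqrt{\hat\theta_k}\,\chi_k\big(a_{k,0}-\Lambda_k(p)\big).
\]
By the product rule and~\eqref{eq:filter},
\begin{equation}\label{eq:product}
\Lg(p_0\hat q_n)=\hat q_n(uh+\tilde h)+u\,p_0(\Gamma\hat q)_n
   +p_0\hat q_n\,\phi_n\cdot(\psi+\mathfrak T).
\end{equation}
We measure the error by the scalar
\[
y=1-p_0\hat q_0\in[0,1].
\]
It satisfies
\begin{equation}\label{eq:compare}
\max\{1-p_0,\,1-\hat q_0\}\leq y\leq(1-p_0)+(1-\hat q_0),
\end{equation}
and $dy=b\,dt+\sigma\cdot dW$ with $b=-\Lg(p_0\hat q_0)$ and
$\sigma=-(1-y)(\psi+\phi_0)$.

\begin{lemma}\label{lem:scalar}
There is $c_0>0$ such that, on all of $\mathcal X\times\mathscr C$,
\[
b\leq(2S_B+c_0y^\alpha)\,y,\qquad
4S_A\,y^2(1-y)^2\leq\|\sigma\|^2\leq c_0\,y^2 .
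\]
\end{lemma}

\begin{proof}
We have
$\psi_k+\mathfrak T_k=\phi_{0,k}+2\sqrt{\hat\theta_k}(\chi_k-1)a_{k,0}$ and
$|\phi_{0,k}|\leq2\sqrt{\hat\theta_k}\,\bar{\mathfrak l}_k(1-\hat q_0)$. Hence
$\phi_0\cdot(\psi+\mathfrak T)\geq-2S_By$. In~\eqref{eq:product} with $n=0$,
the term $\hat q_0\tilde h$ is nonnegative, and the terms containing $u$ are
$O(y^{1+\alpha})$ by \textbf{A5}. This proves the bound on $b$.

By \textbf{A9},
\[
|\psi_k+\phi_{0,k}|=2\sqrt{\hat\theta_k}\sum_{j=1}^dd_{kj}(\chi_kp_j+\hat q_j).
\]
By~\eqref{eq:compare}, the sum $s=\sum_{j=1}^d(p_j+\hat q_j)$ lies in $[y,2y]$,
which gives the upper bound on $\|\sigma\|^2$. The lower bound is trivial if
$s=0$. Otherwise, take $w_j=(p_j+\hat q_j)/s$ in the definition of $S_A$ to get
$\|\psi+\phi_0\|^2\geq4S_As^2\geq4S_Ay^2$.
\end{proof}

These bounds involve only $y$, so we can treat $y$ like a one-dimensional
diffusion. Using \textbf{A10}, fix $\nu\in(S_B/S_A,1)$ and put
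$\kappa=\nu S_A-S_B>0$. Choose $\lambda>0$ such that
\begin{equation}\label{eq:lambda}
2S_B+c_0x^\alpha-2S_A\big(\nu(1-x)^2+\lambda x\big)\leq-\kappa,
\qquad x\in[0,1].
\end{equation}
This is possible: the left side equals $-2\kappa$ at $x=0$, so the inequality
holds near $0$ even with $\lambda=0$, and it holds elsewhere once $\lambda$ is
large. Define
\begin{equation}\label{eq:V}
V(x)=\int_0^xs^{-\nu}e^{-\lambda/(1-s)}\,ds,\qquad x\in[0,1].
\end{equation}
The function $V$ is continuous and strictly increasing, with $V(0)=0$. It is
$\mathcal C^2$ on $(0,1]$, with $V'(1)=V''(1)=0$. The function $F(x)=xV'(x)$
extends continuously to $[0,1]$ and vanishes exactly at $0$ and $1$.

\begin{proposition}\label{prop:dichotomy}
Let $\xi(\cdot)\in\mathfrak U$ and $Z(0)\in\mathcal X$. Almost surely, $y(t)$
converges to $0$ or to $1$. Moreover,
\begin{equation}\label{eq:maximal}
\mathbb P\Big(\sup_{t\geq0}y(t)\geq x\Big)\leq\frac{V(y(0))}{V(x)},
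\qquad 0<x\leq1 .
\end{equation}
\end{proposition}

\begin{proof}
On $(0,1)$ we have $V''(x)=-\big(\nu/x+\lambda/(1-x)^2\big)V'(x)$. Thus
Lemma~\ref{lem:scalar} and~\eqref{eq:lambda} give
\[
V'(y)\,b+\tfrac12V''(y)\|\sigma\|^2
\leq F(y)\Big[2S_B+c_0y^\alpha-2S_A\big(\nu(1-y)^2+\lambda y\big)\Big]
\leq-\kappa F(y)
\]
for $0<y<1$. At $y=1$ all three expressions vanish. Set
\[
X(t)=V(y(t))+\kappa\int_0^tF(y(s))\,ds,\qquad
\tau_j=\inf\{t\geq0\mid y(t)\leq1/j\}.
\]
By It\^o's formula, $X(t\wedge\tau_j)$ is a supermartingale. By
Lemma~\ref{lem:scalar}, so is $e^{-(2S_B+c_0)t}y(t)$. Hence, by \textbf{F1},
$y$ stays at zero if it gets there, and $X(t\wedge\tau_j)\to X(t)$ as
$j\to\infty$. Bounded convergence shows that $X$ is a nonnegative
supermartingale.

Now \textbf{F1} gives~\eqref{eq:maximal} and shows that $X(t)$ has a finite
limit almost surely. The integral in $X$ is then nondecreasing and bounded, so
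it converges. Consequently $V(y(t))$ converges, and so does $y(t)$. Since
$\int_0^\infty F(y(s))\,ds<\infty$, the limit of $y(t)$ is a zero of $F$.
\end{proof}

\section{Stabilization by the reduced filter}\label{sec:stab}

It remains to rule out $y(t)\to1$, that is, $p_0(t)\hat q_0(t)\to0$. We average
the state and the coefficients jointly over time. No regularity of
$\xi(\cdot)$ is needed for this.

\subsection{Stationary measures}

\begin{definition}
A Borel probability measure $\mu$ on $\mathcal X\times\mathscr C$ is
\emph{stationary} if $\int\Lg f\,d\mu=0$ for every test function $f$.
\end{definition}

Let $P_\rho$ be the orthogonal projection onto $\ker\rho$. For $\varepsilon>0$,
put
\[
R_\varepsilon=(\rho+\varepsilon\Id)^{-1},\qquad
T_\varepsilon=R_\varepsilon\rho .
\]
Both are smooth in $\rho$ near $\mathcal S(\mathcal H)$. On
$\mathcal S(\mathcal H)$ we have $P_\rho\leq\varepsilon R_\varepsilon$ and
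$0\leq T_\varepsilon\leq\Id$, and $T_\varepsilon\to\Id-P_\rho$ pointwise as
$\varepsilon\downarrow0$.

\begin{lemma}\label{lem:kernel}
If $\mu$ is stationary, then $\mu$-almost everywhere $\ker\rho$ is invariant
under every $C_r^*$ and every $\Pi_n$.
\end{lemma}

\begin{proof}
Take $f=\log\det(\rho+\varepsilon\Id)$, for which
$f'[X]=\Tr(R_\varepsilon X)$ and
$f''[X,X]=-\Tr(R_\varepsilon XR_\varepsilon X)$. From~\eqref{eq:split} and the
cyclicity of the trace,
\[
\Lg f=\Tr\big(R_\varepsilon\mathcal J(\rho)\big)
+\sum_k\Tr\big(R_\varepsilon\tilde L_k(\rho-\rho R_\varepsilon\rho)
   \tilde L_k^*\big)
+\Re\Tr\Big(2T_\varepsilon A-\sum_k(T_\varepsilon\tilde L_k)^2\Big).
\]
The second term is nonnegative, because
$\rho-\rho R_\varepsilon\rho=\varepsilon T_\varepsilon\geq0$. The third is
bounded in modulus by a constant $c_1$ independent of $\varepsilon$.
Stationarity therefore gives
\[
\int\Tr\big(P_\rho\mathcal J(\rho)\big)\,d\mu
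\leq\varepsilon\int\Tr\big(R_\varepsilon\mathcal J(\rho)\big)\,d\mu
\leq c_1\varepsilon .
\]
Letting $\varepsilon\downarrow0$, we find that almost everywhere
\[
0=\Tr\big(P_\rho\mathcal J(\rho)\big)
=\sum_k(\gamma_k-\theta_k)\|\rho^{1/2}L_k^*P_\rho\|^2
 +\sum_r\|\rho^{1/2}C_r^*P_\rho\|^2 .
\]
Since $\gamma_k>\theta_k$ by~\eqref{eq:bounds}, all $L_k^*$ and $C_r^*$
preserve $\ker\rho$. By \textbf{A1} and \textbf{A3}, the operators $L_k^*$ have
distinct joint eigenvalues on distinct sectors. By interpolation, each $\Pi_n$
is a polynomial in them, so it preserves $\ker\rho$ as well.
\end{proof}

\begin{lemma}\label{lem:support}
If $\mu$ is stationary and $p_0\hat q_0=0$ $\mu$-almost everywhere, then
$p_0=0$ and $\hat q=e_0$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
We first show that $p_0=0$. Let $I=\{j\mid\int p_0\hat q_j\,d\mu>0\}$, which is
a subset of $[d]$. Suppose that $I$ is nonempty, and use \textbf{A4}(ii) to
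pick $j\in I$ and $i\notin I$ with $\Gamma_{ij}>0$. Almost everywhere
$p_0\hat q_i=0$. Then also $\hat q_ih=0$, because $p_0=0$ implies
$\rho\Pi_0=0$ and hence $h=0$. By~\eqref{eq:product} and \textbf{A4}(i),
\[
0=\int\Lg(p_0\hat q_i)\,d\mu\geq\Gamma_{ij}\int u\,p_0\hat q_j\,d\mu .
\]
As $j\neq0$, we have $u>0$ wherever $\hat q_j>0$, so the right side is
positive. This contradiction shows that $I$ is empty. Thus
$p_0=\sum_jp_0\hat q_j=0$ almost everywhere.

Next, we show by induction on $\ell\leq J$ that
\begin{equation}\label{eq:induction}
\rho P_\ell=0\quad\text{almost everywhere on }\{\hat q\neq e_0\}.
\end{equation}
The case $\ell=0$ has just been proved. Assume~\eqref{eq:induction} for some
$\ell<J$, fix $n$, and abbreviate $P=P_\ell$, $B=B_{\ell,n}$, $D=D_{\ell,n}$ and
$M=K+\frac{\ii}{2}Q+uH_1$. At almost every point with $\hat q\neq e_0$, we have
$\rho P=0$, and $\rho C_r^*P=0$ by Lemma~\ref{lem:kernel}. Moreover, $P$
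commutes with $L_k$ and $L_k^*$. Multiplying~\eqref{eq:sme} on the right by
$P$, we see that at such a point the matrix $\rho P$ has value zero, diffusion
coefficients zero, and drift $\ii\rho MP$.

Take the test function
\[
f=w\Tr\big(B^*\rho\,\Pi_nR_\varepsilon\,\rho P\big),\qquad w=(1-\hat q_0)^3 .
\]
At the points just described, the only term that survives in It\^o's product
rule is the one containing the drift of the last factor $\rho P$. Where
$\hat q=e_0$, the first two derivatives of $f$ vanish, and so does $w$. In both
cases,
\[
\Lg f=\ii\,w\Tr\big(B^*\rho\,\Pi_nT_\varepsilon MP\big).
\]
We integrate and let $\varepsilon\downarrow0$. Lemma~\ref{lem:kernel} gives
$\rho\Pi_nP_\rho=0$, so $\rho\Pi_nT_\varepsilon\to\rho\Pi_n$ boundedly, almost
everywhere. Where $\rho P=0$, we also have $\rho\Pi_n=\rho\Pi_n(\Id-P)$, and
hence $\rho\Pi_nMP=\rho(D+uB)$. It follows that
$\int w\Tr\big(\rho(D+uB)B^*\big)\,d\mu=0$. The real part of this identity is
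\[
\int w\Big(\tfrac12\Tr\big(\rho(DB^*+BD^*)\big)+u\,\|\rho^{1/2}B\|^2\Big)d\mu=0 .
\]
The first summand is nonnegative by \textbf{A8}, and $wu>0$ on
$\{\hat q\neq e_0\}$. Therefore $\rho B_{\ell,n}=0$ almost everywhere on that
set, for every $n$. By~\eqref{eq:layers}, this proves~\eqref{eq:induction} for
$\ell+1$.

Finally, $P_J=\Id$ by \textbf{A6}, whereas $\rho\neq0$. So~\eqref{eq:induction}
with $\ell=J$ forces $\mu(\hat q\neq e_0)=0$.
\end{proof}

\subsection{Exclusion of the incorrect limit}

\begin{proposition}\label{prop:exclusion}
Let $\xi(\cdot)\in\mathfrak U$ and
$Z(0)\in\mathcal S(\mathcal H)\times\mathcal O_d$. Then the event
$E=\{p_0(t)\hat q_0(t)\to0\}$ has probability zero.
\end{proposition}

\begin{proof}
Suppose that $\mathbb P(E)>0$. Define probability measures $\mu_t$ on
$\mathcal X\times\mathscr C$ by
\[
\int g\,d\mu_t=\mathbb E\Big[\frac1t\int_0^tg(Z(s),\xi(s))\,ds\Bigm|E\Big].
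\]
By \textbf{F3}, they converge weakly to some $\mu$ along a sequence of times
tending to infinity. For every bounded progressively measurable $v$,
\textbf{F2} gives
\begin{equation}\label{eq:noise}
\Big|\mathbb E\Big[\frac1t\int_0^tv\cdot dW\Bigm|E\Big]\Big|
\leq\frac1{\mathbb P(E)}\,\mathbb E\Big|\frac1t\int_0^tv\cdot dW\Big|
\longrightarrow0 .
\end{equation}
Test functions are bounded on $\mathcal X$, so applying~\eqref{eq:noise}
to~\eqref{eq:ito} shows that $\mu$ is stationary. By the definition of $E$ and
bounded convergence, $\int p_0\hat q_0\,d\mu=0$. Lemma~\ref{lem:support} now
gives $p_0=0$ and $\hat q=e_0$ almost everywhere. At such points $u=0$ and, for
$n\in[d]$,
\[
g_n=2\sum_k\hat\theta_k(a_{k,n}-a_{k,0})
   \big(2\chi_k\Lambda_k(p)-a_{k,n}-a_{k,0}\big)
   =\sum_{j=1}^dp_jG_{nj}(\chi).
\]
Hence $\sum_n\beta_n\int g_n\,d\mu\geq\kappa_R>0$ by \textbf{A7}.

On the other hand, \eqref{eq:lower} and $\hat q_n(t)\leq1$ give
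\[
\int_0^tg_n\,ds+\int_0^t\phi_n\cdot dW\leq-\log\hat q_n(0)<\infty .
\]
Dividing by $t$, conditioning on $E$ and using~\eqref{eq:noise}, we obtain
$\int g_n\,d\mu\leq0$ for every $n$. This is a contradiction.
\end{proof}

\subsection{Exponential stability}

As in~\cite{liangdong}, the distance from the joint target
$\{p_0=1,\ \hat q=e_0\}$ is measured by
\[
\Delta(\rho,\hat q)=\|\rho-\Pi_0\rho\Pi_0\|+\|\hat q-e_0\| .
\]
We write $\mathbb P_z^\xi$ to indicate the initial state and the coefficient
process. For deterministic coefficient paths, the following statement
is~\cite[Theorem~4.14]{liangdong}.

\begin{theorem}\label{thm:main}
Suppose that \textbf{A1}--\textbf{A10} hold and that $\bar\eta_k<1$ for every
$k$. Then, for each $\varepsilon>0$,
\begin{equation}\label{eq:stability}
\lim_{\delta\downarrow0}\ \sup_{\xi(\cdot)\in\mathfrak U}\
\sup_{z\in\mathcal X,\ \Delta(z)<\delta}
\mathbb P_z^\xi\Big(\sup_{t\geq0}\Delta(Z(t))\geq\varepsilon\Big)=0 .
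\end{equation}
For each $\xi(\cdot)\in\mathfrak U$ and
$z\in\mathcal S(\mathcal H)\times\mathcal O_d$,
\begin{equation}\label{eq:rate}
\limsup_{t\to\infty}\frac1t\log\Delta(Z(t))\leq-(S_A-S_B)
\qquad\mathbb P_z^\xi\text{-almost surely.}
\end{equation}
In particular, the same exponent bound holds for
$\|\rho(t)-\Pi_0\rho(t)\Pi_0\|$.
\end{theorem}

\begin{proof}
We first compare $\Delta$ with $y$. In an orthonormal basis adapted to the
sectors, $|\rho_{ij}|^2\leq\rho_{ii}\rho_{jj}$. Hence
$\|\rho-\Pi_0\rho\Pi_0\|^2\leq1-p_0^2\leq2(1-p_0)$. Conversely,
$1-p_0=\Tr(\rho-\Pi_0\rho\Pi_0)\leq\sqrt N\|\rho-\Pi_0\rho\Pi_0\|$. Also,
$1-\hat q_0\leq\|\hat q-e_0\|\leq\sqrt2(1-\hat q_0)$. Together
with~\eqref{eq:compare}, these give
\begin{equation}\label{eq:distance}
y/\sqrt N\leq\Delta\leq3\sqrt y .
\end{equation}
It suffices to prove~\eqref{eq:stability} for $\varepsilon\leq3$. If
$\Delta(z)<\delta\leq1/\sqrt N$, then~\eqref{eq:maximal}
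and~\eqref{eq:distance} yield
\[
\mathbb P_z^\xi\Big(\sup_{t\geq0}\Delta(Z(t))\geq\varepsilon\Big)
\leq\frac{V(\sqrt N\,\delta)}{V(\varepsilon^2/9)} .
\]
The right side does not depend on $\xi(\cdot)$ or $z$, and it tends to zero
with $\delta$. This proves~\eqref{eq:stability}.

Now let $\hat q(0)\in\mathcal O_d$. By Propositions~\ref{prop:dichotomy}
and~\ref{prop:exclusion}, $y(t)\to0$ almost surely. By~\eqref{eq:lower},
$y(t)\geq\hat q_1(t)>0$ for all $t$. It\^o's formula and
Lemma~\ref{lem:scalar} give
\[
\log y(t)\leq\log y(0)
+\int_0^t\big(2S_B+c_0y^\alpha-2S_A(1-y)^2\big)\,ds
+\int_0^t\frac{\sigma}{y}\cdot dW .
\]
The first integrand tends to $-2(S_A-S_B)$, and the second is bounded. By
\textbf{F2}, $\limsup_{t\to\infty}t^{-1}\log y(t)\leq-2(S_A-S_B)$ almost
surely. With~\eqref{eq:distance}, this is~\eqref{eq:rate}.
\end{proof}

\begin{remark}
The proof in~\cite{liangdong} must bound from below the probability of reaching
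the target, uniformly over initial states in a compact set and over coefficient
paths. That is the role of its Lemmas~4.10--4.12 and~B.1, which lead to the
mean entrance time bound of its Proposition~4.13. Here
Proposition~\ref{prop:dichotomy} leaves a single event to exclude, for one
initial state and one coefficient process at a time, so a qualitative argument
is enough. The entrance time bound is not part of Theorem~\ref{thm:main}, and we
neither use nor reprove it.
\end{remark}

\section{Conclusions and future work}\label{sec:conclusion}

Robust stabilization by a reduced filter follows from two facts about the
product of the true and estimated target populations. The measurement noise
drives the product to zero or one, and the feedback prevents it from tending to
zero. The first fact rests on the supermartingale built from~\eqref{eq:V}, and
the second on a time average. Neither uses the Markov property, so adapted
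perturbations are covered at no extra cost. The averaging step gives no
information about the length of the transient. It would be interesting to make
Lemmas~\ref{lem:kernel} and~\ref{lem:support} quantitative and so obtain
explicit finite-time bounds.

\appendix

\section{Proof of Proposition~\ref{prop:wellposed}}\label{app:wellposed}

The argument is the usual one for SMEs; compare~\cite{mirrahimi,barchielli}. We
use It\^o's existence theorem: an equation whose coefficients are progressively
measurable, bounded, and Lipschitz in the state, uniformly in time and in the
sample point, has a unique continuous adapted
solution~\cite[Section~2.5]{krylov}.

Extend $u$ to a nonnegative Lipschitz function on $\mathbb R^{d+1}$ by composing
it with the nearest-point projection onto the simplex. The coefficients
of~\eqref{eq:sme}--\eqref{eq:filter} are then defined for all Hermitian $\rho$
and all real $\hat q$. Multiply them by a smooth, compactly supported cutoff
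that equals one on an open ball containing $\mathcal X$. Let $Z$ solve the
resulting equation, and let $\tau$ be its exit time from the ball. Up to $\tau$,
the process $Z$ is the unique solution of the original system. It suffices to
prove~\eqref{eq:lower} and $Z(t)\in\mathcal X$ for $t<\tau$, since continuity
then forces $\tau=\infty$. We work on $[0,\tau)$, where $A$, $\tilde L_k$,
$g_n$, $\phi_n$ and $\mathfrak T$ are bounded.

The normalization errors $\zeta=1-\Tr\rho$ and $\hat\zeta=1-\sum_n\hat q_n$
start at zero and solve the homogeneous linear equations
\[
d\zeta=-2\zeta\sum_k\sqrt{\theta_k}\,\Lambda_k(p)\,dW_k,\qquad
d\hat\zeta=-2\hat\zeta\sum_k\sqrt{\hat\theta_k}\,\Lambda_k(\hat q)
   (dW_k+\mathfrak T_k\,dt).
\]
Hence both vanish.

Let $\mathcal E_n$ be the exponential in~\eqref{eq:lower}. Let $U$ solve
$dU=AU\,dt+\sum_k\tilde L_kU\,dW_k$ with $U(0)=\Id$. It is invertible, because
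the solution of
$d\tilde U=\tilde U(\sum_k\tilde L_k^2-A)\,dt-\sum_k\tilde U\tilde L_k\,dW_k$
with $\tilde U(0)=\Id$ satisfies $d(\tilde UU)=0$. By the product rule,
\eqref{eq:filter} and~\eqref{eq:split}, the processes
$x_n=\hat q_n/\mathcal E_n$ and $X=\tilde U\rho\,\tilde U^*$ solve the pathwise
linear differential equations
\[
\dot x_n=u\sum_{j\neq n}\Gamma_{nj}\frac{\mathcal E_j}{\mathcal E_n}\,x_j,
\qquad
\dot X=\tilde U\,\mathcal J(UXU^*)\,\tilde U^* .
\]
The first right side maps nonnegative vectors to nonnegative vectors, and the
second maps positive semidefinite matrices to positive semidefinite matrices.
All terms of the two Picard series are therefore nonnegative. Thus
$x_n(t)\geq x_n(0)\geq0$, which is~\eqref{eq:lower}, and $\rho=UXU^*\geq0$.
\hfill$\square$

\end{document}
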